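\documentclass[a4paper,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\title{Correlating the Cabibbo-Angle Anomaly to Mono- and Di-Electron
Production\\ Beyond the Contact Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-handed quark--electron interaction can account for the deficit in
first-row CKM unitarity, and Crivellin, Manzari and Montull correlated this
explanation with di-electron production at the LHC. Their correlation, like
later Drell--Yan limits, requires either a truncated effective theory or a
chosen set of mediators. In this article we derive an inequality which needs
neither. For heavy new physics obeying $SU(2)_L$ invariance, unitarity and
standard dispersion relations, with arbitrary spins, signs and quark flavour
structure, the four-fermion contribution to the deficit is bounded by three
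Drell--Yan quantities: the charged-current amplitude, the forward--backward
variation of the left-handed $u\bar u\to e^+e^-$ amplitude, and a spectral
integral over colourless states. The coefficient of the angular term is
optimal. We apply the inequality to the ATLAS mono-electron count, with stated
assumptions on the parton luminosities and with colourless states above
$6$\,TeV. Unless these states counteract the deficit, a deficit of
$1.5\times10^{-3}$ requires an average angular variation of at least $31\%$ of
the Standard Model amplitude. Any number of triplet leptoquarks heavier than
$3$\,TeV, with arbitrary flavour couplings, falls short of this deficit at
95\%~CL.
\end{abstract}
\maketitle

\section{Introduction}

In the Standard Model (SM), beta decays, kaon decays and muon decay are tied
together by the unitarity of the CKM matrix. For several years the measured
first row has fallen short of unitarity by two to three standard
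deviations~\cite{CAA,CCHM}. The size of this Cabibbo-angle anomaly (CAA) depends
on nuclear radiative corrections, which are being re-evaluated~\cite{nuclear}.
If it is due to new physics (NP), a tree-level contribution to beta decays is
one of the simplest options.

Crivellin, Manzari and Montull~\cite{CMM} attributed the CAA to the operator
$[Q_{\ell q}^{(3)}]_{1111}$ and linked it to the di-electron excess of
CMS~\cite{CMSee}. They found a coefficient between $0.6$ and $1.4$ in units of
$(10\TeV)^{-2}$, and predicted $1.0004<R(\pi)<1.0009$ for the amplitude ratio of
$\pi\to\mu\nu$ and $\pi\to e\nu$. Simplified models were examined in
Refs.~\cite{LQ,simplified}. The same operator is probed by mono-lepton
tails~\cite{mono,monoexp}, and Drell--Yan data have entered global fits of beta
decays~\cite{CLEW,Gialidi}. Likelihoods are now available for all dimension-six
semileptonic operators with general flavour~\cite{HighPT,DYSMEFT} and for
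specified tree-level mediators~\cite{HighPT}.

All of these analyses must choose how the amplitude evolves from zero momentum
to several TeV. The choice matters: as we show below, leptoquarks contributing
with both signs can in principle generate the CAA with an arbitrarily small
signal in a given mono-electron sample. Dispersion relations avoid such a
choice. However, the known dimension-six sum rules~\cite{sumrules} involve
unmeasured cross sections and boundary terms, while positivity
bounds~\cite{Adams}, applied to Drell--Yan production in Ref.~\cite{Li}, start
at dimension eight. In this article we show that the suppression which
leptoquark channels can cause in the charged current is limited by the angular
dependence which they necessarily induce in the neutral current. The result,
\eq{main}, extends the correlation of Ref.~\cite{CMM} from one contact operator
to a general ultraviolet completion. To our knowledge it is the first bound on
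the CAA of this generality.

Section~\ref{setup} contains the assumptions and the observables. The inequality
is proven and confronted with data in Sec.~\ref{results}, and
Sec.~\ref{conclusions} summarizes.

\section{Setup and Observables}
\label{setup}

We define
\begin{equation}
\Delta=\sum_{j=d,s,b}|V_{uj}^{\rm eff}|^2-1\,,
\end{equation}
where $V_{uj}^{\rm eff}$ are the left-handed couplings measured in decays to
electrons. Our benchmark is $\Delta=-1.5(5)\times10^{-3}$, as in
Refs.~\cite{CMM,CCHM}. We bound the part of $\Delta$ which comes from the
left-handed four-fermion amplitude. Modified $W$ couplings, NP in muon decay and
scalar Fierz terms are separate mechanisms and are not covered.

Let $\ell$ be the electron doublet. In the contact limit the interaction is
\begin{align}
\mathcal L={}&C^{(1)}_{kl}(\bar\ell\gamma^\mu\ell)(\bar q_k\gamma_\mu q_l)
\nonumber\\
&+C^{(3)}_{kl}(\bar\ell\gamma^\mu\sigma^I\ell)(\bar q_k\gamma_\mu\sigma^Iq_l)\,.
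\label{L}
\end{align}
For massless left-handed fermions, $q\bar q\to\ell\bar\ell$ has a single spinor
structure. The most general $SU(2)_L$ invariant NP amplitude is therefore
obtained by replacing $C^{(1,3)}_{kl}$ with form factors $F^{(1,3)}_{kl}(s,t)$
(cf.\ Ref.~\cite{HighPT}). We write
\begin{equation}
t=-ys\,,\quad u=-(1-y)s\,,\quad y=\frac{1-\cos\theta}{2}\,,
\end{equation}
where $\theta$ is the angle between the quark and the lepton. We choose the
basis in which $q_1=(u_L,\sum_jV_{uj}d_{Lj})$, without restricting the flavour
structure, and define
\begin{equation}
F=F^{(3)}_{11}\,,\quad G=F^{(1)}_{11}-F^{(3)}_{11}\,,\quad C=F(0,0)\,.
\end{equation}
Thus $G$ is the NP amplitude for left-handed $u\bar u\to e^-e^+$.

As in Ref.~\cite{CMM}, SM interactions are treated at leading order. Light-field
loops, and electroweak symmetry breaking in the heavy sector, are neglected. For
the NP we assume unitarity and the usual hypotheses of positivity
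bounds~\cite{Adams,Martin}:
\begin{enumerate}
\item[(i)] The form factors are analytic except for poles and cuts at real
$s\ge M_0^2$ (colourless states) and $t,u\ge M^2>0$ (colour triplets).
\item[(ii)] At fixed $t=0$, and at fixed $0\le s<M_0^2$, they grow with a power
less than one of the remaining variable. They thus obey once-subtracted
dispersion relations.
\item[(iii)] The partial-wave series of their absorptive parts in the $t$ and
$u$ channels converge at physical angles and for $0\le s<M_0^2$.
\end{enumerate}
These hold for any finite set of scalars and vectors exchanged at tree level
with renormalizable couplings, but they do not require weak coupling. Below
$M_0^2$ the matrices $F^{(1,3)}$ are Hermitian in the physical region, so $F$
and $G$ are real there.

We begin with the charged current. Adding $W$ exchange to the NP amplitude
replaces $V_{uj}$ by
\begin{equation}
Y_j=V_{uj}+x\,v^2\,[F^{(3)}V]_{1j}\,,\qquad x=\frac{s-m_W^2}{m_W^2}\,,
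\end{equation}
with $v=246$\,GeV. Since $V$ is unitary,
\begin{equation}
\sum_jV_{uj}^*Y_j=1+x\,v^2F(s,t)\,.
\label{proj}
\end{equation}
Decays probe $s=t=0$, where $x=-1$. The Cauchy--Schwarz inequality gives
$1+\Delta\ge(1-v^2C)^2$, and hence
\begin{equation}
-\Delta\le2v^2C\,.
\label{low}
\end{equation}
Decays to other neutrino flavours only increase $\Delta$ and preserve this
inequality. Note that $C$ is a flavour-diagonal element, which is why positivity
will apply to it.

At the LHC, let $L_j(s)$ be the luminosity of $u\bar d_j$ plus $\bar ud_j$, and
let $L_{\rm SM}$ be the CKM-weighted sum over all channels. Charm-initiated
channels, other helicities and other neutrino flavours add incoherently, so
dropping them lowers the rate. Applying Cauchy--Schwarz to \eq{proj} again,
\begin{align}
\frac{d\sigma}{d\sigma_{\rm SM}}&\ge\frac{\sum_jL_j|Y_j|^2}{L_{\rm SM}}
\ge f\,(1+x\,v^2F)^2\,,\label{rate}\\
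f^{-1}&=\sup_s\,L_{\rm SM}\sum_j\frac{|V_{uj}|^2}{L_j}\,.
\end{align}
If $F^{(3)}$ is quark flavour universal, all channels scale together and one can
set $f=1$. For general flavour we assume that, in the mass range of the sample,
the $u$ and $\bar u$ channels supply at least $95\%$ of the SM rate, with
$0.2\le L_s/L_d\le1$ and $0.01\le L_b/L_d\le1$. These wide ranges are inputs,
not results of a PDF evaluation. With the standard CKM moduli they give
$f\ge0.95/(1.206\times0.960)>0.8$, and we use $f=0.8$.

Let $\langle\cdot\rangle$ denote the average over SM $W$ events with transverse
mass $m_T>2\TeV$ and $\sqrt s<6\TeV$. We take the selection efficiency to be
constant and neglect the $m_T$ resolution, which is $1.3\%$~\cite{ATLAS}. Let
$\rho$ be the actual $e\nu$ yield above $m_T=2\TeV$, divided by the SM yield of
this sample. For $M_0\ge6\TeV$, \eq{rate} and Jensen's inequality imply
\begin{equation}
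v^2\langle xF\rangle\le\sqrt{\rho/f}-1\,,
\label{avg}
\end{equation}
whatever the sign of $F$.

ATLAS reports 17 and 0 electron events for $m_T$ between 2 and $3\TeV$ and above
$3\TeV$, with SM expectations of $20.2\pm3.1$ and $1.3\pm0.5$ (Table~1 of
Ref.~\cite{ATLAS}). We merge the bins and add the errors linearly, so that
$n=17$, $b=21.5$ and the relative error is $\sigma=3.6/21.5$. Consider a Poisson
likelihood with a log-normal nuisance parameter and a prediction $rb>n$. Because
$2(e^z-1-z)\ge z^2$ for $z\ge0$, profiling gives
\begin{equation}
\Delta\chi^2\ge\frac{\ln^2(rb/n)}{1/n+\sigma^2}\,,
\end{equation}
so $\Delta\chi^2<3.84$ requires $r<1.41$. ATLAS quotes a $W$ share of the
background between $69\%$ and $95\%$. We take the lower value and hold the other
backgrounds fixed. The $W$ yield is then below $1+0.41/0.69=1.594$ times its SM
value.

The SM angular distribution is proportional to $(1+\cos\theta)^2$, and
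$m_T^2=4y(1-y)s$. At given $s$ the fraction of events with $m_T>m$ is thus
\begin{equation}
K=\frac{3c+c^3}{4}\,,\qquad c=\sqrt{1-m^2/s}\,.
\end{equation}
An event with $\sqrt s>6\TeV$ has $m_T>5.1\TeV$ with probability above $0.43$,
and ATLAS expects $0.02$ events there. The cut on $s$ therefore removes fewer
than $0.05$ events, or $0.34\%$ of the $W$ yield, and
\begin{equation}
\rho<1.60\qquad(95\%\ {\rm CL})\,.
\label{rho}
\end{equation}

We also need $\langle x\rangle$, which can be bounded from the published
spectrum. Direct integration gives
\begin{align}
(s-m^2)K&=s\Big(\frac{3c^3}{4}+\frac{c^5}{4}\Big)
\ge s\Big(\frac{3c^3}{4}+\frac{3c^5}{20}\Big)\nonumber\\
&=\frac32\int_{m^2}^{s}\!dm'^2\,K(m')\,.
\end{align}
Let $N(m)$ be the SM $W$ yield above $m_T=m$, and use TeV units. Summing over
$s$,
\begin{equation}
\langle s\rangle\ge4+\frac32I\,,\qquad I=\int_4^9\!dm^2\,\frac{N(m)}{N(2)}\,.
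\end{equation}
The central ATLAS yields give $N(3)/N(2)\ge0.69\times1.3/21.5>0.04$. We assume
that the spectrum steepens, i.e.\ that $\ln N$ is concave in $\ln m$. Then
$N(m)/N(2)\ge(m^2/4)^{-3.97}$ in this range, so $I>1.22$. The cut on $s$ lowers
$I$ by less than $0.02$. We conclude
\begin{equation}
I\ge1.2\,,\qquad\langle s\rangle\ge5.8\TeV^2\,,\qquad\langle x\rangle\ge896\,.
\label{x}
\end{equation}

For di-electron production the relevant quantity is the change of the amplitude
between the forward and backward directions,
\begin{equation}
D(s)=G(s,-s)-G(s,0)\,,\qquad\delta=\frac{D}{|G_{\rm SM}|}\,.
\end{equation}
Here $G_{\rm SM}=-(g^2/4+g'^2/12)/s$ is the SM amplitude in the normalization of
\eq{L}. Dimension-six operators do not contribute to $D$. Neither does a
tree-level $Z'$, which may therefore have any mass.

Finally, the colourless states enter through the forward charged-current
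amplitude at higher energies,
\begin{equation}
S(s)=\frac s\pi\int_{M_0^2}^\infty\!ds'\,\frac{{\rm Im}\,F(s',0)}{s'(s'-s)}\,.
\end{equation}
A vector triplet of mass $M_V$ which contributes $C_V$ to $C$ gives
$S=C_V\,s/(M_V^2-s)$. Thus $S$ vanishes in the contact limit, and it is positive
for triplets which lower $V_{ud}^{\rm eff}$.

\section{Combined Analysis and Results}
\label{results}

We now show that, under assumptions (i)--(iii), for every $0<s<M_0^2$ and every
angle,
\begin{equation}
\boxed{\;-\frac{\Delta}{2v^2}\le F(s,t)+\frac{3-\cos\theta}{4}\,D(s)-S(s)\;}
\label{main}
\end{equation}
with $D\ge0$. If the $\ell q$ channel contains only spin-0 states, the
coefficient of $D$ can be replaced by $1/2$. This includes all renormalizable
scalar and vector leptoquark couplings at tree level, since vectors appear in
the $\bar\ell q$ channel. The inequality does not depend on the leptoquark
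threshold $M$.

The proof starts from unitarity in the crossed channels, where $s$ is the
momentum transfer. Let $\mu$ be the squared energy and $z=1+2s/\mu$ the cosine
of the scattering angle. In the $u$ channel, $\ell q_1\to\ell q_1$ has helicity
zero. Its amplitudes for isospin 1 and 0 are $2\mu(F^{(1)}+F^{(3)})$ and
$2\mu(F^{(1)}-3F^{(3)})$. Writing their imaginary parts as $8\pi\mu\,a_T$ and
$8\pi\mu\,a_S$, we have
\begin{equation}
{\rm Im}\,F=\pi(a_T-a_S)\,,\quad{\rm Im}\,G=2\pi(a_T+a_S)\,.
\label{ucut}
\end{equation}
Each $a_X$ is a sum of Legendre polynomials $P_J(z)$ with non-negative
coefficients. We denote its value at $z=-1$ by $\bar a_X$. Since
$|P_J(-1)|=1\le P_J(z)$ for $z\ge1$,
\begin{equation}
|\bar a_X(\mu)|\le a_X(\mu,z)\qquad{\rm for}\ s\ge0\,.
\label{back}
\end{equation}

In the $t$ channel, $\bar\ell q_1\to\bar\ell q_1$ has helicity one. Its
amplitudes for isospin 1 and 0 are $\mu(1+z)(F^{(3)}-F^{(1)})$ and
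$\mu(1+z)(-F^{(1)}-3F^{(3)})$. Writing their imaginary parts as
$4\pi\mu(1+z)b_T$ and $4\pi\mu(1+z)b_S$, we have
\begin{equation}
{\rm Im}\,F=\pi(b_T-b_S)\,,\quad{\rm Im}\,G=-4\pi\,b_T\,.
\label{tcut}
\end{equation}
The partial waves are $d^J_{11}=\frac12(1+z)P^{(0,2)}_{J-1}(z)$, and these
Jacobi polynomials are positive for $z\ge1$. Hence $b_T,b_S\ge0$ for $s\ge0$. As
a check, $a_T,a_S,b_T,b_S$ reproduce the signs and ratios of the tree-level
matching of the leptoquarks $\Phi_3,\Phi_1,V_3,V_1$ in Eq.~(2.4) of
Ref.~\cite{simplified}.

We connect beta decay to the LHC in two steps, first along $t=0$ and then at
fixed $s$. Combining different dispersion relations in this way is familiar from
Refs.~\cite{crossing}. Define
\begin{align}
k&=\frac{s}{\mu(\mu+s)}\,,\nonumber\\
\alpha&=\frac{y(\mu+s)}{\mu+ys}\,,\qquad\beta=\frac{y\mu}{\mu+(1-y)s}\,,
\end{align}
so that $0\le\alpha\le1$, $0\le\beta\le y$ and
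\begin{equation}
\frac1{\mu-t}-\frac1\mu=-\alpha k\,,\qquad
\frac1{\mu-u}-\frac1{\mu+s}=\beta k\,.
\end{equation}
At $t=0$ only the $s$ and $u$ cuts contribute, and the latter is evaluated at
$z=-1$. Subtracting at the origin,
\begin{equation}
F(s,0)-C=S(s)-\int\!d\mu\,k\,(\bar a_T-\bar a_S)\,.
\label{step1}
\end{equation}
At fixed $s$ we subtract at $t=0$. Equations~\eqref{ucut} and \eqref{tcut} give
\begin{align}
F(s,t)-F(s,0)&=\int\!d\mu\,k\big[\beta(a_T-a_S)\nonumber\\
&\qquad\qquad-\alpha(b_T-b_S)\big]\,,\label{step2}\\
G(s,t)-G(s,0)&=\int\!d\mu\,k\big[2\beta(a_T+a_S)\nonumber\\
&\qquad\qquad+4\alpha b_T\big]\,.\label{stepG}
\end{align}
At $y=1$ we have $\alpha=\beta=1$, so
\begin{equation}
D(s)=\int\!d\mu\,k\,(2a_T+2a_S+4b_T)\ge0\,.
\label{D}
\end{equation}
At first order in $s$ this is a dimension-eight positivity bound of the type
studied in Ref.~\cite{Li}. Adding Eqs.~\eqref{step1} and \eqref{step2},
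\begin{align}
C-F+S&=\int\!d\mu\,k\big[\alpha(b_T-b_S)+(\bar a_T-\beta a_T)\nonumber\\
&\qquad\qquad+(\beta a_S-\bar a_S)\big]\nonumber\\
&\le\int\!d\mu\,k\big[b_T+a_T+(1+y)a_S\big]\nonumber\\
&\le\frac{1+y}{2}\,D\,,
\end{align}
where we used Eqs.~\eqref{back} and \eqref{D}. Together with \eq{low}, this
proves \eq{main}. If only $J=0$ occurs in the $u$ channel, then $\bar a_S=a_S$
and $\beta a_S-\bar a_S\le0$. The right-hand side then reduces to $D/2$.

Both coefficients are optimal under our assumptions. A scalar triplet has
$F=CM^2/(M^2-u)$, $G=2F$ and $S=0$, and gives $C-F=D/2$ at $\theta=0$ for every
mass. For the general coefficient, take an isosinglet spin-1 pole,
\begin{equation}
F=-\lambda\,\frac{1+2s/M^2}{M^2-u}\,,\qquad G=-2F\,,\qquad\lambda>0\,.
\end{equation}
For $s\ll M^2$ it gives $C-F\simeq(1+y)\lambda s/M^4$ and
$D\simeq2\lambda s/M^4$, which saturates the bound at every angle. Constants can
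be added to $F$ and $G$ to fix $C$ at will.

Neither $D$ nor $S$ can be omitted. The functions $1/(\mu-t)$ with $\mu\ge M^2$
span a dense set of continuous functions on $-36\TeV^2\le t\le0$. Indeed, their
$\mu$ derivatives give all positive powers of $1/(\mu-t)$, and the
Stone--Weierstrass theorem applies. The leptoquarks $V_3$ and $V_1$ supply
residues of both signs, and our sample has $-t\ge1\TeV^2$. With unrestricted
couplings, one can therefore keep $C$ fixed and $S=0$ while making $F$
arbitrarily small on the sample. The same argument with $s$-channel triplets of
both signs does this with $D=0$.

Turning to the data, we multiply \eq{main} by $xv^2$ and average. At each $s$
the cut is symmetric in $\cos\theta$ and the weight is $(1+\cos\theta)^2$, so
the mean of $\cos\theta$ is non-negative. Furthermore,
$xv^2D\le(1+\tan^2\theta_W/3)\,\delta\simeq1.10\,\delta$. With
Eqs.~\eqref{avg}, \eqref{rho} and \eqref{x}, any deficit must satisfy
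\begin{equation}
-448\,\Delta\le\sqrt{\frac{1.60}{f}}-1+0.83\,\langle\delta\rangle
-v^2\langle xS\rangle
\label{master}
\end{equation}
at 95\%~CL. For renormalizable tree-level exchange, $0.83$ becomes $0.55$.

For $\Delta=-1.5\times10^{-3}$ the left-hand side is $0.672$. The mono-electron
term supplies at most $0.415$ for general flavour and $0.265$ for universal
couplings. Unless colourless states give $\langle xS\rangle<0$, the remainder
must come from di-electron production:
\begin{equation}
\langle\delta\rangle\ge
\begin{cases}
0.31\ (0.46)&\text{general flavour},\\
0.49\ (0.73)&\text{flavour universal}.
\end{cases}
\label{prediction}
\end{equation}
The values in brackets apply to renormalizable tree-level exchange. The sign of
the effect is fixed by \eq{D}.

Most of this variation can lie within the detector acceptance. By \eq{stepG},
the change of $G$ between $\cos\theta=c$ and $\cos\theta=-c$ is given by \eq{D}
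with $k$ replaced by $cs/[\mu(\mu+s)+s^2(1-c^2)/4]$. It is therefore at least
\begin{equation}
c\,D\Big[1+\frac{s^2(1-c^2)}{4M^2(M^2+s)}\Big]^{-1}.
\end{equation}
For $M=2\TeV$, $s=6\TeV^2$ and $c=0.7$ this is $0.62\,D$.

In the absence of cancellations, the mono-electron data suffice. Consider any
number of $\Phi_3$ and $V_3$ leptoquarks of mass at least $M$. Their
contributions to $C$ are squared moduli of couplings, and hence positive for any
flavour structure. We may add vector triplets above $6\TeV$ with $C_V\ge0$, and
any states which do not contribute to $F$. Then $F\ge Ch$, where $h$ is the
smaller of $M^2/(M^2-t)$ and $M^2/(M^2-u)$. For any $w\le m_T^2$,
\begin{equation}
\frac{M^2+ys}{s}\le\frac{4M^2}{w}\,y(1-y)+y\le\frac{(w+4M^2)^2}{16M^2w}\,,
\end{equation}
where the last step maximizes the quadratic in $y$. The same holds for
$y\to1-y$, so
\begin{equation}
sh\ge\varphi(w)\equiv\frac{w}{(1+w/4M^2)^2}\,.
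\end{equation}
We choose $w=\min(m_T^2,9\TeV^2)$, whose mean is $4+I$ in TeV units. For
$M\ge2\TeV$ the function $\varphi$ is increasing and concave on $[4,9]$, so it
lies above its chord:
\begin{equation}
\langle sh\rangle\ge\varphi(4)+\frac I5\big[\varphi(9)-\varphi(4)\big]\,.
\end{equation}
Using $xh\ge sh/m_W^2-1$, Eqs.~\eqref{low} and \eqref{avg} yield
\begin{equation}
-\Delta\le\frac{2\,(\sqrt{1.60/f}-1)}{\langle xh\rangle}\,.
\end{equation}
The limits are listed in Table~\ref{tab}. The central value of the CAA is
excluded for $M\ge3\TeV$ with any flavour structure, and for $M\ge2\TeV$ with
universal couplings. The last column follows from \eq{master} with $D=S=0$. It
holds with all dimension-six semileptonic operators present at once.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
$M$ [TeV] & 2 & 3 & 5 & contact\\ \hline
lower bound on $\langle xh\rangle$ & 437 & 594 & 715 & 896\\
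flavour universal & 1.22 & 0.90 & 0.75 & 0.60\\
general flavour & 1.90 & 1.40 & 1.16 & 0.93\\
\end{tabular}
\end{ruledtabular}
\caption{The last two rows give 95\%~CL upper limits on $-10^3\Delta$ for any
number of triplet leptoquarks of mass at least $M$, and for contact
interactions.\label{tab}}
\end{table}

The scenario of Ref.~\cite{CMM} is a special case with $D=S=0$. For alignment to
the down basis, the $d$-quark channels scale by
$(1+xv^2[C^{(3)}_{\ell q}]_{1111})^2$ and the others are unchanged. Our
luminosity assumptions give these channels at least $90\%$ of the rate, so the
mean scale factor is below $1+0.60/0.9$. It follows that
\begin{equation}
[C^{(3)}_{\ell q}]_{1111}<\frac{0.54}{(10\TeV)^2}\,,\qquad R(\pi)<1.00033\,,
\end{equation}
and the universal case is constrained more strongly. This lies below the entire
interval preferred in Ref.~\cite{CMM}. We do not claim it as the best limit on
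this operator. For a specified contact interaction or mediator, the likelihoods
of Refs.~\cite{HighPT,DYSMEFT} use more data and should be more sensitive. The
gain of Eqs.~\eqref{main} and \eqref{master} is that the spectrum need not be
specified.

\section{Conclusions and Outlook}
\label{conclusions}

The correlation between the CAA and the LHC tails survives beyond the contact
approximation, in the form of the inequality in \eq{main}. It holds for any
number of heavy states with arbitrary spins, signs and quark flavour couplings.
Leptoquark channels can hide the CAA from mono-electron searches, but only by
generating an angular dependence in $u\bar u\to e^+e^-$ of fixed sign and
calculable minimal size.

With the ATLAS mono-electron count, neither contact interactions nor triplet
leptoquarks above $3\TeV$ can produce a deficit of $1.5\times10^{-3}$, whatever
their flavour structure. Any left-handed four-fermion explanation of this value
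must contain charged colourless states below $6\TeV$, colourless states with
negative spectral weight, or the angular variation of \eq{prediction}. These
numbers rest on the leading-order treatment and on the luminosity and
spectral-shape assumptions of Sec.~\ref{setup}. Equation~\eqref{main} itself
does not use the latter two, and it applies directly to future values of
$\Delta$.

We have not excluded every four-fermion explanation, because $D$ and $S$ have
not been constrained at the required level. A measurement of the di-electron
angular distribution above $2\TeV$ at the high-luminosity LHC, fitted together
with the other helicity amplitudes, would address the first of these.
Inserting the full mono-electron likelihood into \eq{avg} should also strengthen
the limits.

\end{document}
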